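\documentclass[twoside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\perim}{perim}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\bd}{bd}

\begin{document}

\title[A short proof of Dowker-type theorems]{A short proof of the Dowker-type theorems for disk-polygons in normed planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Dowker, the least area of an $n$-gon containing a given plane convex body is convex in $n$, and the greatest area of an $n$-gon contained in it is concave in $n$. Basit and L\'angi considered the analogous questions for intersections of $n$ translates of the unit disk $C$ of a normed plane. They proved that Dowker's inequalities hold for circumscribed area and for both perimeters, and that the one for inscribed area fails for a typical $C$. We give short, self-contained proofs of these results. The three inequalities follow, with no smoothing or differentiation, from one exchange lemma based on Helly's theorem. The negative result follows from the pigeonhole principle and a few areas computed in a fixed hexagon.
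\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Dowker \cite{Dowker} showed in 1944 that the minimum area of the $n$-gons circumscribed about a plane convex body is a convex function of $n$, while the maximum area of the inscribed ones is a concave function of $n$. The versions for perimeter are due to L. Fejes T\'oth \cite{LFT}, Moln\'ar \cite{Molnar} and Eggleston \cite{Eggleston}. For normed planes see \cite{MSW}, and for an approach through twist maps see \cite{AT}.

If half planes are replaced by the translates of a fixed convex body, one arrives at spindle convexity, a notion introduced by Mayer \cite{Mayer} and developed in \cite{BLNP, LNT}; a recent survey is \cite{BLN}. G. Fejes T\'oth and Fodor \cite{FTF} proved all four Dowker-type inequalities for intersections of congruent Euclidean disks. Basit and L\'angi \cite{BL} found that in a general normed plane exactly three of the four survive. Our goal is to give a simpler proof of their results.

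A \emph{convex disk} is a compact convex subset of $\R^2$ with interior points. The convex disks symmetric about the origin $o$ form the space $\KK_o$, which carries the Hausdorff metric. For $C \in \KK_o$, we write $\perim_C(Q)$ for the perimeter of a compact convex set $Q$ in the norm with unit disk $C$, where the perimeter of a segment is twice its length.

\begin{Definition}\label{defn:convex}
Let $C \in \KK_o$. A convex disk is \emph{$C$-convex} if it is an intersection of translates of $C$. For $n \geq 3$, a nonempty intersection of $n$ translates of $C$, not necessarily distinct, is a \emph{$C$-$n$-gon}. If two points $a,b$ lie in a translate of $C$, the intersection of all such translates is their \emph{$C$-spindle} $[a,b]_C$.
\end{Definition}

By \cite[Corollary 3.13]{LNT}, this notion of a $C$-convex disk is the same as the one defined through spindles in \cite{BL}.

\begin{Definition}\label{defn:quantities}
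Let $K$ be a $C$-convex disk and $n \geq 3$. We denote by $\hat{A}_n^C(K)$ and $\hat{P}_n^C(K)$ the infima of $\area(Q)$ and $\perim_C(Q)$ over the $C$-$n$-gons $Q \supseteq K$, and by $\hat{a}_n^C(K)$ and $\hat{p}_n^C(K)$ their suprema over the $C$-$n$-gons $Q \subseteq K$.
\end{Definition}

These values do not change if the translates defining a circumscribed polygon are required to touch $K$, and the vertices of an inscribed one to lie in $\bd K$ (see Remark~\ref{rem:boundary}). The main results of \cite{BL} are Theorems~\ref{thm:main} and \ref{thm:typical} below. We include Theorem~\ref{thm:symmetric} as well, since it needs only a few more lines.

\begin{Theorem}[Basit, L\'angi]\label{thm:main}
Let $C \in \KK_o$, let $K$ be a $C$-convex disk, and let $n \geq 4$. Then
\begin{align*}
\hat{A}_{n-1}^C(K)+\hat{A}_{n+1}^C(K) &\geq 2 \hat{A}_n^C(K),\\
\hat{P}_{n-1}^C(K)+\hat{P}_{n+1}^C(K) &\geq 2 \hat{P}_n^C(K),\\
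\hat{p}_{n-1}^C(K)+\hat{p}_{n+1}^C(K) &\leq 2 \hat{p}_n^C(K).
\end{align*}
\end{Theorem}

\begin{Theorem}[Basit, L\'angi]\label{thm:symmetric}
Suppose that $C \in \KK_o$ and the $C$-convex disk $K$ have $k$-fold rotational symmetry, where $k \geq 2$ divides $n \geq 3$. Then each of $\hat{A}_n^C(K)$, $\hat{P}_n^C(K)$ and $\hat{p}_n^C(K)$ is attained by a $C$-$n$-gon with $k$-fold rotational symmetry.
\end{Theorem}

A property is said to hold for a \emph{typical} element of $\KK_o$ if it holds on a countable intersection of dense open sets.

\begin{Theorem}[Basit, L\'angi]\label{thm:typical}
For a typical $C \in \KK_o$ and for every $n \geq 4$, some $C$-convex disk $K$ satisfies
\begin{equation}\label{eq:fail}
\hat{a}_{n-1}^C(K) + \hat{a}_{n+1}^C(K) > 2 \hat{a}_n^C(K).
\end{equation}
\end{Theorem}

The proof of Theorem~\ref{thm:main} in \cite{BL} first approximates both $C$ and $K$ by smooth disks. It then establishes three quadrangle inequalities by three different methods (indicator functions, a triangle inequality from \cite{LNT}, and the sign of a mixed derivative), and applies them in a repeated uncrossing procedure.

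We keep the idea, going back to Dowker and used in \cite[Lemma 8]{BL}, of merging two cyclic sequences and taking every second element. However, we compare the new polygons with the old ones in a single step and for arbitrary $C$ and $K$. The comparison consists of two inclusions, one between unions and one between Minkowski sums (Lemma~\ref{lem:exchange}). The inscribed case then follows by duality. For Euclidean disks this duality is studied in \cite{FKV}, and it is used in \cite{FV} to pass from inscribed to circumscribed random disk-polygons.

Our proof of Theorem~\ref{thm:typical} borrows three things from \cite{BL}: the plan of showing openness and density, a polygon $C$ with a short side between long ones, and a stretching of $K$ that forces the position of most vertices. Our example is simpler, and no $C$-convex hulls have to be determined or optimized in it.

\begin{Remark}\label{rem:perimeter}
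In the proof of Theorem~\ref{thm:main} we use only three standard properties of $\perim_C$. It is monotone under inclusion \cite[Section 3.4]{MSW}, it takes the same value on $Q$ and $-Q$, and it is Minkowski additive (for polygons, add up parallel sides; then pass to the limit). Hence the proof also shows that in Theorem~\ref{thm:main} perimeter may be measured in any norm, independently of $C$.
\end{Remark}

Section~\ref{sec:prelim} contains the lemmas. Theorems~\ref{thm:main} and \ref{thm:symmetric} are deduced in Section~\ref{sec:proofs}, and Theorem~\ref{thm:typical} in Section~\ref{sec:typical}. We close with two questions in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

Subsection~\ref{subsec:general} proves, for completeness, some known facts about intersections of translates. Subsection~\ref{subsec:lemmas} contains the exchange lemma and a continuity statement.

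\subsection{General properties of $C$-convex disks}\label{subsec:general}

A \emph{translate} always means a translate of $C$, and $h_Q$ is the support function of $Q$. For a nonempty set $X \subset \R^2$, let
\[
X^* = \bigcap_{x \in X} (x+C) = \{ z \in \R^2 : X \subseteq z+C \}.
\]
We use this notation only if $X$ lies in some translate. Then $X^{**}$ is the intersection of all translates containing $X$; in particular, $\{a,b\}^{**}=[a,b]_C$ and $\{a\}^{**}=\{a\}$. The operation $*$ reverses inclusions, and $X^{***}=X^*=(\conv X)^*$. Since $C=-C$, the spindle $[a,b]_C$ is symmetric about $(a+b)/2$.

\begin{Lemma}\label{lem:chord}
Let $Q$ be an intersection of translates, and let $H$ be a closed half plane with $Q \cap \bd H=[a,b]$, where $a=b$ is allowed. Then there is a translate $D$ such that
\[
Q \cap H \subseteq D \qquad \hbox{and} \qquad D \setminus H \subseteq [a,b]_C \subseteq Q.
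\]
\end{Lemma}

\begin{proof}
Let $H$ consist of the points of height at most $0$, and let $D$ be a lowest translate containing $[a,b]$. For a compact convex set $E$, write its section at height $t$, if nonempty, as $[l_E(t),r_E(t)]$. Any translate $E \supseteq [a,b]$ has the form $D+(\sigma,\tau)$ with $\tau \geq 0$. Thus $l_E(t)=l_D(t-\tau)+\sigma$ and $r_E(t)=r_D(t-\tau)+\sigma$. As $l_D$ is convex and $r_D$ is concave,
\begin{equation}\label{eq:monotone}
l_E-l_D \quad \hbox{and} \quad r_D-r_E \quad \hbox{are nonincreasing.}
\end{equation}

Taking suprema over the translates $E \supseteq Q$, we get \eqref{eq:monotone} with $Q$ in place of $E$. The two resulting functions are nonnegative at $0$. They are defined at every height $t \leq 0$ attained by $Q$, because $D$ reaches at least as low as any translate containing $Q$. So they are nonnegative at these heights, that is, $Q \cap H \subseteq D$.

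Suppose now that $D \not\subseteq H$. Then $D \cap \bd H=[a,b]$, since otherwise the sections of $D$ at small positive heights would be longer than $[a,b]$, and $D$ could be lowered. Hence, for any translate $E \supseteq [a,b]$, the functions in \eqref{eq:monotone} are nonpositive at $0$. As $E$ reaches at least as high as $D$, they are defined and nonpositive at all positive heights attained by $D$. Thus $D \setminus H \subseteq E$.
\end{proof}

The next lemma expresses the classical fact that in the plane an intersection of translates of $C$ is a summand of $C$; see \cite{BP} and \cite[Section 3.2]{Schneider}.

\begin{Lemma}\label{lem:duality}
We have $X^{**}+(-X^*)=C$. Equivalently, $h_{X^{**}}(u)+h_{X^*}(-u)=h_C(u)$ for all $u$.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{lem:chord} to $X^{**}$ and its supporting half plane $H$ with outer normal $u$. We obtain a translate $D$ with $X^{**} \subseteq D \subseteq H$. Therefore
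\[
h_{X^{**}}(u) = \min_{z \in X^*} h_{z+C}(u) = h_C(u)-h_{X^*}(-u). \qedhere
\]
\end{proof}

\begin{Remark}\label{rem:flat}
If $X$ is finite and $X^{**}$ lies in a line $\ell$, then $X^{**}=\conv X$, and this set is the intersection of two translates. Indeed, write $\conv X=[a,b]$. By the last proof, $\ell$ supports a translate $D \supseteq [a,b]$. Slide $D$ along $\ell$ until $D \cap \ell$ starts at $a$ and still contains $b$. Then $[a,b]=D \cap (a+b-D)$.
\end{Remark}

The following statement appears as \cite[Lemma 1(e)]{BL}.

\begin{Lemma}\label{lem:vertices}
For $n \geq 3$, the $C$-$n$-gons are exactly the sets $X^{**}$ with $|X| \leq n$.
\end{Lemma}

\begin{proof}
Let $Q=X^{**}$ with $|X| \leq n$. By Remark~\ref{rem:flat}, we may assume that $Q$ has interior points. We may also assume that $X$ is not collinear, since otherwise we can replace it with the endpoints of $\conv X$ and a third point of $Q$. Then $\conv X$ is the intersection of at most $n$ supporting half planes $H_i$. Let $D_i$ be the translate given by Lemma~\ref{lem:chord} for $Q$ and $H_i$. It contains $X$, and hence $Q$. On the other hand, a point of $\bigcap_i D_i$ lies in $\conv X$ or in some $D_i \setminus H_i$, and in both cases it lies in $Q$. So $Q=\bigcap_i D_i$ is a $C$-$n$-gon.

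Conversely, a $C$-$n$-gon has the form $Y^*$ with $|Y| \leq n$. By the first part, $Y^{**}=X^*$ for some $X$ with $|X| \leq n$, and thus $Y^*=X^{**}$.
\end{proof}

\begin{Remark}\label{rem:boundary}
For $n \geq 3$, any set $X$ of at most $n$ points of a convex disk $L$ lies in the convex hull of a set $X'$ of at most $n$ points of $\bd L$. To see this, project $X$ radially to $\bd L$ from a point of $(\conv X) \setminus X$, or take a chord through $X$ if $|X|=1$. Then $(X')^* \subseteq X^*$ and $(X')^{**} \supseteq X^{**}$. Consequently, in Definition~\ref{defn:quantities} it suffices to consider the circumscribed polygons $X^*$ with $X \subseteq \bd (K^*)$ and, by Lemma~\ref{lem:vertices}, the inscribed polygons $X^{**}$ with $X \subseteq \bd K$, where $|X| \leq n$.
\end{Remark}

\subsection{Lemmas for the proofs of Theorems~\ref{thm:main}--\ref{thm:typical}}\label{subsec:lemmas}

In Lemmas~\ref{lem:arc}--\ref{lem:exchange}, $L$ denotes a $C$-convex disk. The first of them is a variant of the pseudo-disk property of Minkowski sums \cite{KLPS}.

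\begin{Lemma}\label{lem:arc}
For every translate $D$, the set $(\bd L) \setminus D$ is connected.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:duality} the function $h_D-h_L$ is convex, so $U=\{ u : h_D(u)<h_L(u) \}$ is a convex set. Now $(\bd L) \setminus D$ is the union of the nonempty connected sets
\[
\Gamma_u = \{ p \in \bd L : \langle p,u \rangle > h_D(u) \}, \qquad u \in U.
\]
A point of $\Gamma_u$ belongs to $\Gamma_{u'}$ for all $u'$ near $u$. Hence the component of $(\bd L) \setminus D$ containing $\Gamma_u$ is locally constant in $u$, and so it is constant on $U$.
\end{proof}

The second is a form of the triangle inequality \cite[Theorem 6]{LNT} in which spindles take the place of their perimeters.

\begin{Lemma}\label{lem:triangle}
For any distinct points $a,b,c \in \bd L$, we have
\[
\{a,c\}^* + \{b,c\}^* \subseteq \{a,b\}^* + \{c\}^* .
\]
\end{Lemma}

\begin{proof}
Comparing support functions by Lemma~\ref{lem:duality}, we see that the claim is equivalent to
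\[
[a,b]_C \subseteq S, \qquad \hbox{where } S=[a,c]_C+[b,c]_C-c.
\]
The convex set $S$ contains $[a,c]_C$ and $[b,c]_C$, and hence also $\conv \{a,b,c\}$. If $a,b,c$ are collinear, their line supports $L$. The spindle $[a,b]_C \subseteq L$ is symmetric about a point of this line, so it lies in the line, and $[a,b]_C=[a,b] \subseteq S$ by Remark~\ref{rem:flat}.

Assume that $a,b,c$ are not collinear. Both $[a,b]_C$ and $S$ are symmetric about $(a+b)/2$. So it is enough to consider a point $p \in [a,b]_C$ that lies in the closed half plane bounded by the line $ab$ and containing $c$, but not in the triangle $abc$. Interchanging $a$ and $b$ if necessary, we may assume that the line $ac$ strictly separates $p$ from $b$. Then this line meets the interior of $L$, and thus it meets $L$ exactly in $[a,c]$. Let $H$ be the closed half plane bounded by it and containing $b$, and let $D$ be the translate given by Lemma~\ref{lem:chord} for $L$ and $H$. Since $a,b \in D$, we have $p \in D \setminus H \subseteq [a,c]_C \subseteq S$.
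\end{proof}

We can now prove our main tool.

\begin{Lemma}\label{lem:exchange}
Let $v_1,\ldots,v_{2n}$ be points of $\bd L$ in cyclic order, with repetitions allowed. Split the indices into two nonempty classes in any way, and let $X$ and $Y$ be the corresponding sets of points. Let $Z=\{v_1,v_3,\ldots,v_{2n-1}\}$ and $W=\{v_2,v_4,\ldots,v_{2n}\}$. Then
\begin{equation}\label{eq:inclusions}
Z^* \cup W^* \subseteq X^* \cup Y^* \qquad \hbox{and} \qquad Z^*+W^* \subseteq X^*+Y^*.
\end{equation}
Consequently, both for $\Phi=\area$ and for $\Phi=\perim_C$,
\begin{equation}\label{eq:exchange}
\Phi(Z^*)+\Phi(W^*) \leq \Phi(X^*)+\Phi(Y^*).
\end{equation}
\end{Lemma}

\begin{proof}
A translate containing $Z$ misses $v_i$ for at most one index $i$. Indeed, if it missed two, then by Lemma~\ref{lem:arc} it would miss one of the two boundary arcs between them, and each of these arcs contains a point of $Z$. The same holds for $W$. Hence a translate containing $Z$ or $W$ contains $X$ or $Y$, which is the first inclusion.

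For the second, let $z \in Z^*$ and $w \in W^*$. If one of them lies in $X^*$ and the other in $Y^*$, we are done. Otherwise, by the first inclusion, we may assume that $z,w \in Y^* \setminus X^*$. Then $z+C$ contains all the points $v_i$ except one point $a \in X \cap W$, and $w+C$ contains all except one point $b \in X \cap Z$. Note that $a \neq b$ and $a,b \notin Y$.

We need a point $x \in X^*$ with $z+w-x \in Y^*$, that is, a common point of the sets
\[
v+C \quad (v \in X) \qquad \hbox{and} \qquad z+w-c+C \quad (c \in Y).
\]
All of them except $a+C$ contain $z$, and all except $b+C$ contain $w$. By Helly's theorem, it remains to check that $\{a,b\}^*=(a+C) \cap (b+C)$ meets each of the others. It meets $v+C$ for $v \in X$, since $X^* \neq \emptyset$. For $c \in Y$, Lemma~\ref{lem:triangle} gives
\[
w+z \in \{a,c\}^*+\{b,c\}^* \subseteq \{a,b\}^*+c+C,
\]
so it also meets $z+w-c+C$. This proves \eqref{eq:inclusions}.

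Since $Z^* \cap W^*=X^* \cap Y^*$, the first inclusion yields \eqref{eq:exchange} for area. By Remark~\ref{rem:perimeter}, the second one yields it for perimeter.
\end{proof}

Our last lemma is needed only for Theorem~\ref{thm:typical}; compare \cite[Lemma 6]{BL}. For $n \geq 4$, let $\BB_n$ be the set of those $C \in \KK_o$ for which some $C$-convex disk $K$ satisfies \eqref{eq:fail}.

\begin{Lemma}\label{lem:open}
The set $\BB_n$ is open in $\KK_o$.
\end{Lemma}

\begin{proof}
Let $K$ be a $C$-convex disk, let $C_m \to C$, and set $K_m=\bigcap_{x \in K^*}(x+C_m)$. Each interior point of $K$ lies in $K_m$ for large $m$, and each limit of points $p_m \in K_m$ lies in $K$; thus $K_m \to K$. It suffices to show that $\hat{a}_j^{C_m}(K_m) \to \hat{a}_j^C(K)$ for every $j \geq 3$. In doing so we may pass to subsequences.

Take any $C_m$-$j$-gons $Q_m \subseteq K_m$. We may assume that the $j$ translates of $C_m$ defining $Q_m$ converge; let $Q$ be the intersection of their limits. Then $\area(Q_m) \to \area(Q)$. Each interior point of $Q$ lies in $Q_m$ for large $m$, so either $\area(Q)=0$ or $Q \subseteq K$. Hence $\limsup \hat{a}_j^{C_m}(K_m) \leq \hat{a}_j^C(K)$.

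Next, let $X \subseteq K$ with $|X| \leq j$, and choose $X_m \subseteq K_m$ with $|X_m| \leq j$ and $X_m \to X$. Form $X_m^*$ and $X_m^{**}$ with respect to $C_m$, and assume that both sequences converge. Clearly $\lim X_m^* \subseteq X^*$, so $\lim X_m^{**} \supseteq X^{**}$ by Lemma~\ref{lem:duality}. By Lemma~\ref{lem:vertices}, this gives $\liminf \hat{a}_j^{C_m}(K_m) \geq \hat{a}_j^C(K)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:symmetric}}\label{sec:proofs}

If $K^*$ is a point or a segment $[a,b]$, then $K=\{a,b\}^*$ is itself a $C$-$n$-gon for every $n$, and both theorems are trivial. So we assume that $K^*$, like $K$, is a $C$-convex disk. For $L \in \{K,K^*\}$ and $\Phi \in \{\area,\perim_C\}$, let
\[
\mu_n(L,\Phi)=\inf \{ \Phi(X^*) : X \subseteq \bd L, \ 1 \leq |X| \leq n \}.
\]
By Lemma~\ref{lem:duality}, $\perim_C(X^{**})=\perim_C(C)-\perim_C(X^*)$. Thus Remark~\ref{rem:boundary} gives
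\begin{equation}\label{eq:reduction}
\begin{gathered}
\hat{A}_n^C(K)=\mu_n(K^*,\area), \qquad \hat{P}_n^C(K)=\mu_n(K^*,\perim_C),\\
\hat{p}_n^C(K)=\perim_C(C)-\mu_n(K,\perim_C).
\end{gathered}
\end{equation}

\subsection{The proof of Theorem~\ref{thm:main}}

Let $X$ and $Y$ consist of $n-1$ and $n+1$ points of $\bd L$, with repetitions allowed. Apply Lemma~\ref{lem:exchange} to these $2n$ points. Since $|Z|,|W| \leq n$, we obtain $2\mu_n(L,\Phi) \leq \Phi(X^*)+\Phi(Y^*)$. Taking infima,
\[
2\mu_n(L,\Phi) \leq \mu_{n-1}(L,\Phi)+\mu_{n+1}(L,\Phi),
\]
and all three inequalities follow from \eqref{eq:reduction}. \qed

\subsection{The proof of Theorem~\ref{thm:symmetric}}

We may assume that the rotation $\rho$ about $o$ by $2\pi/k$ preserves $C$ and $K$, and hence $K^*$. For $X \subseteq \bd L$, the set $X^*$ contains the convex disk $L^*$, so it depends continuously on the points of $X$. Thus $\mu_n(L,\Phi)$ is attained by some $n$-tuple $X$. List the points of $X,\rho X,\ldots,\rho^{k-1}X$, with multiplicity, in cyclic order as $v_1,\ldots,v_{kn}$. Then $\rho v_i=v_{i+n}$, with indices taken mod $kn$.

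Consider the partitions of $\{1,\ldots,kn\}$ into $k$ classes of size $n$ such that the points of each class attain $\mu_n(L,\Phi)$. The rotated copies of $X$ provide one. Choose one that minimizes $\sum_{S,I}|S \cap I|^2$, where $S$ runs over the classes and $I$ over the intervals of $\{1,\ldots,kn\}$.

If we merge two classes $S,S'$ and deal out their elements alternately, then by \eqref{eq:exchange} we get another such partition. For each $I$, this keeps the sum of $|S \cap I|$ and $|S' \cap I|$, and makes them differ by at most one. By minimality, they already differ by at most one. Hence any $k$ consecutive indices belong to different classes, and the classes are the residue classes mod $k$. As $k$ divides $n$, the points of a class form a $\rho$-invariant set $Z$. By \eqref{eq:reduction}, the required polygon is $Z^*$ if $L=K^*$, and $Z^{**}$ if $L=K$. \qed

\section{Proof of Theorem~\ref{thm:typical}}\label{sec:typical}

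Fix $n \geq 4$. By Lemma~\ref{lem:open}, it suffices to show that $\BB_n$ is dense. We do this in three steps.
\begin{itemize}
\item First, we construct a polygon $K$ and a finite family $\EE$ of convex sets.
\item Second, we prove \eqref{eq:fail} for every $C$ whose translates reproduce the members of $\EE$ near $K$.
\item Third, we show that the linear images of such disks $C$ are dense in $\KK_o$.
\end{itemize}

\medskip
\noindent
\textbf{Step 1.} Set $\theta=0.99$ and
\[
V=\{ (x,y) : x \geq 0, \ y \geq 0, \ x+y \geq 2 \}.
\]
Let $G$ be the convex hexagon with vertices
\[
(0,9), \quad (0,2), \quad (2,0), \quad (9,0), \quad p=(11,1), \quad q=(1,11).
\]
On its boundary mark the points $m_0=(9+2\theta,\theta)$ and $m_{n-1}=(\theta,9+2\theta)$, which are close to $p$ and $q$, respectively.

On the other side of the line $pq$, take a convex $(n-1)$-gon $F$ that has $[p,q]$ as a side and has no other side parallel to it. In the relative interiors of its other sides, in order from $p$ to $q$, mark points $m_1,\ldots,m_{n-2}$ at pairwise different distances from the line $pq$. Now stretch $F$, with these points, in the direction $(1,1)$, keeping the line $pq$ fixed. As the ratio tends to infinity, the slopes of the sides of $F$ other than $[p,q]$ tend to $1$, and so do the slopes of the segments $[m_{i-1},m_i]$. The sides of $G$ adjacent to $[p,q]$ have slopes $1/2$ and $2$. So we can fix a ratio so large that the following hold.
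\begin{enumerate}
\item[(a)] The polygon $K=G \cup F$ is convex. Three of its sides lie in $\bd V$, and the other $n$ have positive slopes.
\item[(b)] For $1 \leq i \leq n-1$, the chord $[m_{i-1},m_i]$ has positive slope, and it cuts off from $K$, at a vertex of $F$, a triangle of area at least $10$.
\end{enumerate}
By (a), $p$ is the lowest and $q$ is the leftmost point of $F$.

Let $\EE$ consist of $V$, $V+(1,1)$, $V+(\theta,0)$, $V+(0,\theta)$, and the closed half planes bounded by
\begin{itemize}
\item the lines of the $n$ sides in (a) and of the $n-1$ chords in (b);
\item the line through $(3,0)$ and $m_0$, and the line through $(0,3)$ and $m_{n-1}$;
\item the lines $x=\theta$ and $y=\theta$.
\end{itemize}
All these lines but the last two have positive slopes.

\medskip
\noindent
\textbf{Step 2.} Fix a Euclidean disk $B$ containing $K$ in its interior. Call $C \in \KK_o$ \emph{suitable} if for each $E \in \EE$ some translate $D$ of $C$ satisfies $D \cap B=E \cap B$. We show that every suitable $C$ belongs to $\BB_n$.

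The polygon $K$ is the intersection of $V$ and $n$ half planes from $\EE$. The polygon $K'=K \cap (V+(1,1))$ is the intersection of $V+(1,1)$ and $n-2$ half planes from $\EE$. If we replace these sets by the corresponding translates, the intersections do not change within $B$, and hence, by convexity, they do not change at all. So $K$ is a $C$-$(n+1)$-gon and $K'$ is a $C$-$(n-1)$-gon. The area of $G$ is $67$, and $K' \cap G$ is the trapezoid with vertices $(1,3),(3,1),p,q$, of area $48$. Therefore
\begin{equation}\label{eq:lower}
\hat{a}_{n-1}^C(K)+\hat{a}_{n+1}^C(K) \geq 2\area(K)-19.
\end{equation}

By \eqref{eq:lower} and Remark~\ref{rem:boundary}, to prove \eqref{eq:fail} it is enough to show that
\begin{equation}\label{eq:loss}
\area(K \setminus X^{**}) \geq 9.8 \qquad \hbox{whenever } X \subseteq \bd K \hbox{ and } |X|=n.
\end{equation}
Note that any member of $\EE$ containing $X$ also contains $X^{**}$.

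For $1 \leq i \leq n-1$, consider the open counterclockwise arc of $\bd K$ from $m_{i-1}$ to $m_i$. If $X$ misses one of these arcs, then \eqref{eq:loss} follows from (b). Otherwise, as the arcs are disjoint, they contain all points of $X$ with the possible exception of one point $z=(x,y)$. The arcs lie in $V+(\theta,0)$. If $X \subseteq V+(\theta,0)$, then
\[
\area(K \setminus X^{**}) \geq \area \bigl( K \setminus (V+(\theta,0)) \bigr) = 9\theta+\theta^2 > 9.8,
\]
where $9\theta$ and $\theta^2$ are the areas of the parts below and above the line $y=9$. The same applies to $V+(0,\theta)$.

In the remaining case $z \in \bd K$ lies in neither of these two sets. Then $z \in \bd V$ and $x,y<3$. Since $x+y \geq 2$, and $G$ is symmetric in the two coordinates, we may assume that $1 \leq x<3$. Now $X$ lies in the half plane $x \geq \theta$, and also in the closed half plane above the line through $(3,0)$ and $m_0$. Thus $X^{**}$ misses the interiors of the rectangle $[0,\theta] \times [2,9]$ and of the triangle with vertices $(3,0),(9,0),m_0$. These are disjoint subsets of $K$ of total area $7\theta+3\theta=9.9$. This proves \eqref{eq:loss}.

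\medskip
\noindent
\textbf{Step 3.} It remains to show that every $o$-symmetric convex polygon $P$ lies in the closure of $\BB_n$. An invertible linear map acts on $\KK_o$ as a homeomorphism and preserves $\BB_n$. So we may assume that near some vertex $v$, the polygon $P$ coincides with $v+[0,\infty)^2$. Then $P$ has horizontal and vertical sides, and its supporting lines of positive slope avoid $\pm v$.

For each of the finitely many positive slopes occurring in $\EE$, in turn, cut off from $P$ a symmetric pair of very thin strips of that slope. We obtain an $o$-symmetric polygon $P'$, as close to $P$ as we wish, which agrees with $P$ near $\pm v$ and has a pair of sides parallel to the boundary of each half plane in $\EE$. For large $\lambda$, let
\[
C_\lambda = \lambda P' \cap (\lambda v+V) \cap (-\lambda v-V).
\]
This is $\lambda P'$ with two triangles of fixed size removed at $\pm \lambda v$.

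Around $\lambda v$, the disk $C_\lambda$ coincides with $\lambda v+V$. Around the midpoint of any side of $\lambda P'$, it coincides with the half plane determined by that side. In both cases this holds within a radius that tends to infinity with $\lambda$. Hence $C_\lambda$ is suitable for all large $\lambda$, and $\lambda^{-1}C_\lambda \in \BB_n$ by Step 2. Since $\lambda^{-1}C_\lambda \to P'$, the set $\BB_n$ is dense. Thus a typical $C$ belongs to $\bigcap_{n \geq 4} \BB_n$. \qed

\section{Open questions}\label{sec:open}

The disks constructed in Section~\ref{sec:typical} have very short sides and nothing like controlled curvature. So the argument says nothing about the finer topology defined by surface area measures in \cite{BL2}, where the following question is raised.

\begin{Problem}[Basit, L\'angi]
Does the concavity of $\{ \hat{a}_n^C(K) \}$ fail, for some $K$, also for a typical $C$ in that topology?
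\end{Problem}

One may also ask whether the short sides are needed at all.

\begin{Problem}
Given $n \geq 4$, does $\BB_n$ contain every $o$-symmetric convex polygon with sufficiently many sides?
\end{Problem}

\end{document}
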